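\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QI}{\mathrm{QI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Every action of $\QI^{+}(\R)$ on the line comes from asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the actions of the orientation-preserving quasi-isometry group $\QI^{+}(\R)$ on the line and on the circle: away from the global fixed points, they are its actions on rays of asymptotic cones of $\R$. We also determine the orbits of all its actions on manifolds, and the kernels of all its homomorphisms to separable Hausdorff groups. No such homomorphism is injective.
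\end{abstract}

\section{Introduction}

A map $g:X\to Y$ of metric spaces is called a quasi-isometry when, for some constants $K\geq 1$ and $C\geq 0$, the set $g(X)$ is $C$-dense in $Y$ and
\[
K^{-1}d(x,x')-C\leq d(g(x),g(x'))\leq Kd(x,x')+C\qquad (x,x'\in X).
\]
Identifying self-quasi-isometries of $X$ at finite uniform distance gives a group $\QI(X)$. We study the subgroup $\QI^{+}(\R)=\QI(\R_{+})\times \QI(\R_{-})$ of $\QI(\R)$ that preserves both ends of the line. By Gromov--Pansu \cite[Section 3.3B]{gp} and Sankaran \cite{sar}, each of its elements is represented by an increasing bi-Lipschitz homeomorphism. Ye and Zhao \cite{yz} showed that $\QI^{+}(\R)$ is left-orderable and yet has no effective action on $\R$. They also found, at each end, the non-trivial normal subgroup of sublinear perturbations of the identity. We write
\[
H=\{[g]\in \QI^{+}(\R)\mid g(x)/x\to 1\text{ as }|x|\to \infty \}.
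\]
Bhowmik and Chakraborty \cite{bc} proved that $\QI(\R_{+})/(H\cap \QI(\R_{+}))$ is left-orderable too. For later work on orders and normal subgroups, see \cite{bdr,ch}.

The group $\QI^{+}(\R)$ does have non-trivial actions on the line. For a non-principal ultrafilter $\omega$ on $\N$, put
\[
\rho_{\omega}([g])(x)=\lim_{n\to \omega}e^{-n}g(e^{n}x),\qquad x\in \R.
\]
This is the standard action on an asymptotic cone (see, for example, \cite{cor}). It preserves $(0,\infty)$ and $(-\infty,0)$. We call either of these rays, together with the action $\rho_{\omega}$ on it, a \emph{cone ray}, and we call the kernel of that action a \emph{cone kernel}. Our results say that there is essentially nothing else. Actions are by homeomorphisms, manifolds are second countable, and no continuity is assumed of any homomorphism. An empty intersection of subgroups means the whole group.

\begin{theorem}\label{thA}
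\begin{enumerate}
\item[(1)] A subgroup of $\QI^{+}(\R)$ is the kernel of a homomorphism to a separable Hausdorff topological group if and only if it is an intersection of cone kernels. The smallest such subgroup is $H$. In particular, neither $\QI^{+}(\R)$ nor any $\QI(\R^{n})$, $n\geq 1$, embeds in a separable Hausdorff group.
\item[(2)] If the target is separable and metrizable, the kernel also contains an element of $\QI(\R_{+})$ outside $H$.
\end{enumerate}
\end{theorem}

The target $\Homeo(\R)$ gives the theorem of Ye and Zhao. By part (2), even the left-orderable quotient of \cite{bc} has no effective action on a manifold, a compact metric space or a countable set.

For a ray $R$, let $\Conf_{k}(R)\cong \R^{k}$ be the space of its $k$-element subsets.

\begin{theorem}\label{thB}
Let $\QI^{+}(\R)$ act on a locally compact separable metrizable space $M$ of covering dimension $m<\infty$, such as an $m$-manifold, and let $x\in M$. There are pairwise non-conjugate cone rays $R_{1},\dots,R_{r}$, $r\geq 0$, and non-empty finite sets $S_{j}\subset R_{j}$ with $|S_{1}|+\dots+|S_{r}|\leq m$, such that the stabilizer of $x$ is the pointwise stabilizer of $S_{1},\dots,S_{r}$. The orbit of $x$ is the image of a continuous equivariant injection
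\[
\Conf_{|S_{1}|}(R_{1})\times \dots \times \Conf_{|S_{r}|}(R_{r})\longrightarrow M.
\]
\end{theorem}

Each of these products is itself a manifold with a transitive action, so the list of orbits and the bound $m$ are sharp. We do not describe how the orbits fit together when $m\geq 2$. For the line and the circle the classification is complete.

\begin{theorem}\label{thC}
Let $M=\R$ or $S^{1}$.
\begin{enumerate}
\item[(1)] For any action of $\QI^{+}(\R)$ on $M$, each component of the complement of the global fixed set is an invariant open interval on which the action is topologically conjugate to a cone ray. Every choice of disjoint open intervals in $M$, and of a cone ray for each of them, occurs.
\item[(2)] Two cone rays are conjugate if and only if they have the same sign and their ultrafilters differ by an integer shift.
\end{enumerate}
Consequently there are exactly $2^{2^{\aleph_{0}}}$ conjugacy classes of actions on $\R$ without a global fixed point, and there is no such action on $S^{1}$.
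\end{theorem}

Since $\QI(\R_{+})$ is a direct factor, the theorems apply to it as well, with only the positive rays occurring.

By contrast, Mann \cite{mann} proved that the group of germs at infinity of increasing homeomorphisms has no non-trivial action on the line. The models for Theorems \ref{thC} and \ref{thB} are Militon's classification of actions of homeomorphism groups on one-manifolds \cite{mil} and the orbit classification theorem of Chen and Mann \cite{cm}. For homeomorphism groups, the latter rests on automatic continuity. In its place we prove continuity on uniformly bi-Lipschitz maps with small support, adapting arguments of Rosendal--Solecki \cite{rs}, Rosendal \cite{ros} and Mann \cite{mann2}, and we construct paths along which this weak continuity suffices.

\section{A bi-Lipschitz model of $\QI^{+}(\R)$}

Let $\B$ be the group of increasing bi-Lipschitz homeomorphisms $f$ of $\R$ with $\|f\|:=\sup_{x}|f(x)-x|<\infty$. Write $L(f)\geq 1$ for the bi-Lipschitz constant and $\supp f=\{x\mid f(x)\neq x\}$. We say that $f$ is supported in $U$ if $\supp f\subset U$. Our convention for commutators is $[a,b]=aba^{-1}b^{-1}$.

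We will often glue maps. If $f_{j}\in \B$ are supported in pairwise disjoint intervals $I_{j}$ of bounded length and $L(f_{j})\leq K$, then the map equal to $f_{j}$ on $I_{j}$ and to the identity elsewhere belongs to $\B$ and has constant at most $K$.

For $f\in \B$ define $\hat{f}:\R\to \R$ by
\[
\hat{f}(e^{u})=e^{f(u)},\qquad \hat{f}(-e^{-u})=-e^{-f(u)},\qquad \hat{f}(0)=0.
\]

\begin{lemma}\label{model}
The map $\pi(f)=[\hat{f}]$ is a surjective homomorphism $\B\to \QI^{+}(\R)$. Its kernel contains all elements with bounded support.
\end{lemma}

\begin{proof}
The derivative of $\hat{f}$ at $\pm e^{\pm u}$ is $e^{\pm (f(u)-u)}f'(u)$ almost everywhere, so $\hat{f}$ is bi-Lipschitz. The map $f\mapsto \hat{f}$ respects composition. If $f$ has bounded support, then $\hat{f}(x)=x$ for large $|x|$.

Represent a given class by an increasing $K$-bi-Lipschitz homeomorphism $g$ with $g(0)=0$, and fix $R>\ln K$. Put $f(u)=\ln g(e^{u})$ for $u\geq R$ and $f(u)=-\ln |g(-e^{-u})|$ for $u\leq -R$. On these half-lines $|f(u)-u|\leq \ln K$ and $K^{-2}\leq f'\leq K^{2}$. Extending $f$ affinely over $[-R,R]$ gives $f\in \B$ with $\hat{f}(x)=g(x)$ for $|x|\geq e^{R}$.
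\end{proof}

\subsection{Cone rays and boxes}

Let $\beta \Z$ be the compact space of ultrafilters on $\Z$. The shifts $p\mapsto p+k$ give a free action of $\Z$, as one sees from residue classes modulo $|k|+1$. For $f\in \B$ and $p\in \beta \Z$, put
\[
f_{p}(x)=\lim_{n\to p}\,(f(x+n)-n).
\]
By equicontinuity the limit is uniform on compact sets. Thus $f\mapsto f_{p}$ is a homomorphism $\B\to \B$, whose kernel we denote by $N_{p}$. Since $f_{p+k}(x)=f_{p}(x+k)-k$, the group $\B$ acts on the set
\[
\Sigma=(\beta \Z\times \R)/\big((p+k,y)\sim (p,y+k)\big),\qquad f[p,y]=[p,f_{p}(y)].
\]
Each \emph{leaf} $\ell_{p}=\{[p,y]\mid y\in \R\}$ is an invariant copy of $\R$, on which $\B$ acts by increasing homeomorphisms. We have $\ell_{p}=\ell_{q}$ if $q\in p+\Z$, and otherwise the leaves are disjoint.

A non-principal $p$ equals $\omega$ or $-\omega$ for a non-principal ultrafilter $\omega$ on $\N$, and
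\[
\rho_{\omega}(\pi(f))(e^{u})=e^{f_{\omega}(u)},\qquad
\rho_{\omega}(\pi(f))(-e^{-u})=-e^{-f_{-\omega}(u)}.
\]
So the non-principal leaves are precisely the cone rays. For principal $p$ the group $N_{p}$ is trivial.

A \emph{box} is a set $U=A+I$, where $A\subset \Z$ and $I$ is a non-empty open interval of length less than $1$. It \emph{surrounds} $[p,y]$ if $A\in p$ and $y\in I$. After replacing $(A,I)$ by some $(A-k,I+k)$, which gives the same box, we may use any representative $(p,y)$ of the point. Let $\B(U)$ be the group of those $f\in \B$ that are supported in $A+J$ for some compact interval $J\subset I$.

\begin{lemma}\label{boxes}
\begin{enumerate}
\item[(1)] Finitely many distinct points of $\Sigma$ are surrounded by pairwise disjoint boxes.
\item[(2)] If $U$ surrounds $f\sigma$, then some box $U'$ surrounding $\sigma$ satisfies $f(U')\subset U$ and $f\B(U')f^{-1}\subset \B(U)$.
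\item[(3)] The actions on distinct leaves are not conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the points as $[p_{i},y_{i}]$ with $y_{i}\in [0,1)$. Separate distinct values $y_{i}$ by short intervals that are disjoint modulo $\Z$. Points with the same $y_{i}$ have distinct ultrafilters, and these contain pairwise disjoint sets.

(2) Let $\sigma=[p,y]$, $z=f_{p}(y)$ and $U=A+I$, with $A\in p$ and $(z-3\varepsilon,z+3\varepsilon)\subset I$. The set $A'=\{n\in A\mid |f(y+n)-n-z|<\varepsilon \}$ belongs to $p$. The box $U'=A'+(y-\varepsilon/L(f),y+\varepsilon/L(f))$ is mapped by $f$ into $A+[z-2\varepsilon,z+2\varepsilon]$.

(3) Let $U=A+I$ and $U'$ be disjoint boxes surrounding $\sigma=[p,y]$ and $\sigma'$. Repeat over $A$ a piecewise linear map that has compact support in $I$ and moves $y$. The result moves $\sigma$ and fixes $\sigma'$. Hence distinct points of $\Sigma$ have distinct stabilizers.
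\end{proof}

\subsection{Commutators and fragmentation}

For a compact interval $J$, let $\lambda J$ be the concentric interval that is $\lambda$ times as long. The next lemma is the infinite repetition argument of Anderson \cite{and} and Mather \cite{mat}, with control of the constants.

\begin{lemma}\label{comm}
For each $\lambda>1$ there is a constant $C_{\lambda}$ with the following property. Let $J_{i}$ be compact intervals of bounded length such that the $\lambda J_{i}$ are pairwise disjoint. Every $f\in \B$ supported in $\bigcup J_{i}$ equals $[a,b]$ for some $a,b\in \B$ supported in $\bigcup \lambda J_{i}$, with $L(a)\leq L(f)$ and $L(b)\leq C_{\lambda}$. In particular, $\B(U)$ is perfect for every box $U$.
\end{lemma}

\begin{proof}
Put $z=(1+\lambda)/2$. Choose a piecewise linear homeomorphism $c$ supported in $[-\lambda,\lambda]$ with $c(x)=z+\mu(x-z)$ on $[-1,z]$, where $\mu>0$ is so small that $c(-1)>1$. Let $C_{\lambda}=L(c)$, and let $b$ be the affine copy of $c$ on each $\lambda J_{i}$. The intervals $b^{k}(J_{i})$, $k\geq 0$, are pairwise disjoint, and $b^{k}$ is affine on $J_{i}$. So the maps $b^{k}fb^{-k}$, $k\geq 0$, glue to a map $a\in \B$ with $L(a)\leq L(f)$. We have $a=f\cdot bab^{-1}$, that is, $f=[a,b]$.
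\end{proof}

The following facts are standard.

\begin{lemma}\label{double}
\begin{enumerate}
\item[(1)] If $a,b$ are supported in a set $U$ and $g(U)\cap U=\emptyset$, then $[[a,g],b]=[a,b]$.
\item[(2)] For boxes $A+I$ and $A+I'$, every element of $\B(A+I)$ is conjugate in $\B$ to an element of $\B(A+I')$. If $I'\subset I$, the conjugator can be taken in $\B(A+I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the element $ga^{-1}g^{-1}$ commutes with $a$ and $b$. For (2), let the element be supported in $A+J$ with $J\subset I$ compact. Conjugate by a piecewise linear homeomorphism that commutes with $x\mapsto x+1$ and sends $J$ into $I'$. If $I'\subset I$, use instead a piecewise linear map with compact support in $I$ that sends $J$ into $I'$, repeated over $A$.
\end{proof}

For $f\in \B$ and a locally Lipschitz function $\theta:\R\to [0,1]$, set
\[
f^{\theta}(x)=x+\theta(x)(f(x)-x).
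\]
Suppose that $L(f)\leq K$ and
\begin{equation}\label{cut}
|\theta'(x)|\,|f(x)-x|\leq \frac{1}{2K}\quad \text{almost everywhere.}
\end{equation}
Then $(f^{\theta})'=1-\theta+\theta f'+\theta'\cdot (f-\id)$ lies in $[1/(2K),2K]$. Hence $f^{\theta}\in \B$ and $L(f^{\theta})\leq 2K$. If $\vartheta$ also satisfies (\ref{cut}), then
\begin{equation}\label{cutsupp}
\supp\big((f^{\theta})^{-1}f^{\vartheta}\big)=\{x\mid \theta(x)\neq \vartheta(x)\}\cap \supp f.
\end{equation}

We use this to join any element to the identity by a path whose short pieces have small support.

\begin{lemma}\label{path}
For each $f\in \B$ there are $f^{t}\in \B$, $t\in [0,1]$, with $f^{0}=\id$ and $f^{1}=f$, such that:
\begin{enumerate}
\item[(1)] $L(f^{t})\leq 2L(f)$ and $|f^{t}(x)-x|\leq |f(x)-x|$ for all $t,x$;
\item[(2)] for every $\delta>0$, the interval $[0,1]$ can be subdivided into finitely many closed intervals $T$, for each of which there is an interval $J$ of length at most $\delta$ with
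\[
\supp\big((f^{s})^{-1}f^{t}\big)\subset (\Z+J)\cap \supp f\qquad (s,t\in T).
\]
\end{enumerate}
In particular, $f$ is a finite product of elements $(f^{s})^{-1}f^{t}$ with such supports.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\eta \|f\|\leq 1/(2L(f))$. Call a function $\R\to [0,1]$ admissible if it is $1$-periodic with Lipschitz constant less than $\eta$.

Let $\theta\leq \vartheta$ be admissible and let $\delta>0$. Take a $1$-periodic Lipschitz partition of unity $\chi_{1},\dots,\chi_{r}$ such that $\chi_{j}$ vanishes outside $\Z+J_{j}$, with $J_{j}$ of length at most $\delta$. In lexicographic order, the functions
\[
\theta+\frac{i+\chi_{1}+\dots+\chi_{j}}{q}\,(\vartheta-\theta),\qquad 0\leq i<q,\quad 0\leq j\leq r,
\]
form a non-decreasing chain from $\theta$ to $\vartheta$. Consecutive terms agree outside one of the sets $\Z+J_{j}$. Each term is a convex combination of $\theta$ and $\vartheta$ plus a function with Lipschitz constant $O(1/q)$. So all terms are admissible when $q$ is large.

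Start with $\theta_{0}=0$ and $\theta_{1}=1$. At stage $k$, insert such a chain, with $\delta=1/k$, between every two consecutive functions already constructed. Index the new functions, in order, by parameters between those of the two old ones. Finally, for any $t\in [0,1]$, let $\theta_{t}$ be the supremum of the constructed $\theta_{s}$ with $s\leq t$. Then $\theta_{t}$ is $\eta$-Lipschitz and non-decreasing in $t$. If $t_{1}<t_{2}$ are consecutive parameters after stage $k$, monotonicity shows that all $\theta_{t}$ with $t\in [t_{1},t_{2}]$ agree outside one set $\Z+J$, with $J$ of length at most $1/k$. Put $f^{t}=f^{\theta_{t}}$ and apply (\ref{cut}) and (\ref{cutsupp}).
\end{proof}

\section{Homomorphisms to separable groups}

Throughout this section, $\phi:\B\to \Gamma$ is a homomorphism to a separable Hausdorff topological group, and $N=\ker \phi$. For every neighborhood $V$ of $1\in \Gamma$ there are countably many sets $X_{i}$ with
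\begin{equation}\label{cover}
\B=\bigcup_{i\in \N}X_{i},\qquad \phi(X_{i}^{-1}X_{i})\subset V.
\end{equation}
Indeed, take $X_{i}=\phi^{-1}(\gamma_{i}V_{0})$, where $(\gamma_{i})$ is dense and $V_{0}$ is a symmetric open neighborhood of $1$ with $V_{0}^{2}\subset V$.

\subsection{The kernel is an intersection of cone kernels}

Call $A\subset \Z$ \emph{negligible} if $\B(A+I)\subset N$ for every open interval $I$ of length less than $1$. Subsets and finite unions of negligible sets are negligible.

\begin{lemma}\label{negl}
If $N\not\subset N_{p}$, then $p$ contains a negligible set.
\end{lemma}

\begin{proof}
Let $g\in N$ move $\sigma\in \ell_{p}$. By Lemma \ref{boxes}(1) and (2), there is a box $U=A+I$ surrounding $\sigma$, with $A\in p$ and $g(U)\cap U=\emptyset$. By Lemma \ref{double}(1), $N$ contains all commutators of elements of $\B(U)$. Thus $\B(U)\subset N$ by Lemma \ref{comm}, and $A$ is negligible by Lemma \ref{double}(2).
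\end{proof}

The idea of the next proof is that a small displacement $\varepsilon$ leaves room for uncountably many scales $\varepsilon^{\alpha}$, while a separable group cannot detect all of them.

\begin{lemma}\label{key}
Let $J=[-1/8,1/8]$, let $f\in \B$ be supported in $\Z+J$, and put $\varepsilon_{n}=\max_{x\in n+J}|f(x)-x|$. If $\{n\mid \varepsilon_{n}\geq c\}$ is negligible for every $c>0$, then $f\in N$.
\end{lemma}

\begin{proof}
Put $K=L(f)$ and $Z(c)=\{n\mid 0<\varepsilon_{n}<c\}$. For $\alpha\in (0,1)$, call $g\in \B$ an \emph{$\alpha$-shift} if there is $c>0$ such that, for every $n\in Z(c)$, the restriction of $g$ to $n+[-1/4,1/4]$ is a translation whose length lies in $[\varepsilon_{n}^{\alpha}/3,\,2\varepsilon_{n}^{\alpha}/3]$.

\medskip
\emph{Step 1. For each $\alpha$ there are $\gamma_{\alpha,1},\dots,\gamma_{\alpha,64}\in \Gamma$ such that every $\alpha$-shift $g$ satisfies}
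\begin{equation}\label{conj}
\phi(f)=\prod_{l=1}^{64}\gamma_{\alpha,l}\,\phi(g)^{\pm 1}\gamma_{\alpha,l}^{-1}.
\end{equation}
Write $r_{n}=\varepsilon_{n}^{\alpha}$. Choose $c_{0}>0$ with $c_{0}^{\alpha}\leq 1/16$ and $16c_{0}^{1-\alpha}\leq 1/(2K)$. Let $\bar{f}$ equal $f$ on $Z(c_{0})+J$ and the identity elsewhere. The hypothesis gives $\phi(\bar{f})=\phi(f)$.

Let $\chi_{1},\dots,\chi_{16}$ be the $1$-periodic partition of unity by hat functions, with $\chi_{j}$ vanishing outside $\Z+J_{j}$, where $J_{j}=[(j-1)/16,(j+1)/16]$. Its partial sums are $16$-Lipschitz. For $0\leq j\leq 16$ choose a locally Lipschitz $\theta_{j}:\R\to [0,1]$ with
\[
\theta_{j}(x)=(\chi_{1}+\dots+\chi_{j})\Big(\frac{x-n}{r_{n}}\Big)\qquad (x\in n+J,\ n\in Z(c_{0})).
\]
Since $16\varepsilon_{n}/r_{n}\leq 1/(2K)$, condition (\ref{cut}) holds for $\bar{f}$ and $\theta_{j}$. Therefore $\bar{f}=h_{1}\cdots h_{16}$, where $h_{j}=(\bar{f}^{\theta_{j-1}})^{-1}\bar{f}^{\theta_{j}}$. By (\ref{cutsupp}), $h_{j}$ is supported in the union of those intervals
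\[
n+r_{n}(k+J_{j}),\qquad n\in Z(c_{0}),\ k\in \Z,
\]
that meet $n+J$. Their doubles have length $r_{n}/4$, are pairwise disjoint, and lie in $n+[-3/16,3/16]$. By Lemma \ref{comm}, $h_{j}=[a_{j},b_{j}]$ with $a_{j},b_{j}$ supported in the union of these doubles.

Now let $g$ be an $\alpha$-shift, with constant $c\leq c_{0}$. Let $U_{j}$ be the union of the doubles with $n\in Z(c)$. Near $n$ they have length $r_{n}/4$ and repeat with period $r_{n}$, so $g(U_{j})\cap U_{j}=\emptyset$. Let $a_{j}',b_{j}'$ agree with $a_{j},b_{j}$ on $U_{j}$ and with the identity elsewhere. Since $\{n\mid \varepsilon_{n}\geq c\}$ is negligible, $\phi(a_{j}')=\phi(a_{j})$ and $\phi(b_{j}')=\phi(b_{j})$. Applying Lemma \ref{double}(1) to $a_{j}',b_{j}'$, we obtain
\[
\phi(h_{j})=[[\phi(a_{j}),\phi(g)],\phi(b_{j})].
\]
The elements $a_{j},b_{j}$ do not depend on $g$, so (\ref{conj}) follows from the identity
\[
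[[a,g],b]=(aga^{-1})\cdot g^{-1}\cdot (bgb^{-1})\cdot (ba)g^{-1}(ba)^{-1}.
\]

\emph{Step 2. If $E\subset (0,1)$ is uncountable and $V$ is a neighborhood of $1$, then there are $\alpha\in E$ and an $\alpha$-shift $g$ with $\phi(g)\in V$.}

An uncountable set of reals contains a strictly increasing sequence. Take $\alpha_{1}<\alpha_{2}<\cdots$ in $E$ and put $\alpha_{0}=0$. Choose positive numbers $c_{1}>c_{2}>\cdots$ tending to $0$ such that $\varepsilon^{\alpha_{i}}\leq \varepsilon^{\alpha_{i-1}}/10$ for $0<\varepsilon\leq c_{i}$. For a sequence $s=(s_{i})_{i\geq 1}$ of zeros and ones, put
\[
t_{n}(s)=\frac{1}{2}\sum_{i:\ 0<\varepsilon_{n}\leq c_{i}}s_{i}\,\varepsilon_{n}^{\alpha_{i}}\ \in [0,1/18].
\]
Let $g_{s}$ fix $\Z+1/2$, translate each $n+[-1/3,1/3]$ by $t_{n}(s)$, and be affine on the remaining intervals. Its slopes lie in $[2/3,4/3]$, so $g_{s}\in \B$.

By (\ref{cover}) there are $s\neq s'$ such that $g=g_{s'}^{-1}g_{s}$ has $\phi(g)\in V$. As $1/4+1/18<1/3$, the map $g$ translates $n+[-1/4,1/4]$ by $t_{n}(s)-t_{n}(s')$. Let $i$ be the first index at which $s$ and $s'$ differ. For $n\in Z(c_{i})$, summing a geometric series gives
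\[
\tfrac{4}{9}\,\varepsilon_{n}^{\alpha_{i}}\leq |t_{n}(s)-t_{n}(s')|\leq \tfrac{5}{9}\,\varepsilon_{n}^{\alpha_{i}}.
\]
Thus $g$ is an $\alpha_{i}$-shift.

\medskip
\emph{Step 3.} Let $V$ be any neighborhood of $1$, and choose a symmetric open neighborhood $V_{0}$ with $V_{0}^{192}\subset V$. Countably many right translates of $V_{0}$ cover $\Gamma$. Hence there are an uncountable $E\subset (0,1)$ and $d_{1},\dots,d_{64}\in \Gamma$ with $\gamma_{\alpha,l}\in V_{0}d_{l}$ for all $\alpha\in E$ and all $l$. Choose a symmetric neighborhood $V_{1}$ of $1$ with $d_{l}V_{1}d_{l}^{-1}\subset V_{0}$ for all $l$. Step 2 provides $\alpha\in E$ and an $\alpha$-shift $g$ with $\phi(g)\in V_{1}$. Every factor in (\ref{conj}) then lies in $V_{0}^{3}$, so $\phi(f)\in V$. Since $V$ is arbitrary and $\Gamma$ is Hausdorff, $\phi(f)=1$.
\end{proof}

\begin{theorem}\label{kernel}
The group $N$ is the intersection of the groups $N_{p}$ that contain it.
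\end{theorem}

\begin{proof}
Let $N'$ be this intersection and let $f\in N'$. By Lemma \ref{path}(1), all $f^{t}$ belong to $N'$. So $f$ is a product of elements of $N'$, each supported in $\Z+J$ for some interval $J$ of length $1/4$. Both $N$ and $N'$ are normal. After conjugating by translations, it therefore suffices to treat $f\in N'$ supported in $\Z+J$ with $J=[-1/8,1/8]$.

Define $\varepsilon_{n}$ as in Lemma \ref{key}. Suppose that $\{n\mid \varepsilon_{n}\geq c\}$ is not negligible for some $c>0$. Then some ultrafilter $p$ contains this set and contains no negligible set. By Lemma \ref{negl}, $N\subset N_{p}$, and so $f_{p}=\id$. But $\max_{J}|f_{p}-\id|=\lim_{n\to p}\varepsilon_{n}\geq c$, a contradiction. Lemma \ref{key} now gives $f\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(1) Given $\psi:\QI^{+}(\R)\to \Gamma$, apply Theorem \ref{kernel} to $\phi=\psi\circ \pi$. Here $N$ contains $\ker \pi\neq 1$, so only non-principal $p$ occur. Thus $\ker \psi$ is an intersection of cone kernels.

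Conversely, $\QI^{+}(\R)$ has at most $2^{\aleph_{0}}$ elements, so any intersection of cone kernels is already an intersection of at most $2^{\aleph_{0}}$ of them. It is then the kernel of a homomorphism to a product of at most $2^{\aleph_{0}}$ copies of $\Homeo(\R)$. Such a product is separable, by the Hewitt--Marczewski--Pondiczery theorem.

The definition of $\rho_{\omega}$ shows that $H$ lies in every cone kernel. Let $[g]\notin H$, with $g$ bi-Lipschitz. There are points $x_{k}=e^{n_{k}}y_{k}$, with $n_{k}\in \N$ strictly increasing and $y_{k}\to y\neq 0$, such that $g(x_{k})/x_{k}$ stays away from $1$. If $\omega$ contains $\{n_{k}\mid k\in \N\}$, then $\rho_{\omega}([g])(y)\neq y$. So $H$ is the intersection of all cone kernels. It is non-trivial, since it contains the class of $x\mapsto x+\operatorname{sgn}(x)\ln (1+|x|)$. Finally, $[g]\mapsto [g\times \id]$ embeds $\QI^{+}(\R)$ in $\QI(\R^{n})$.

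(2) We use a commutator argument of the kind McKenzie \cite{mck} applied to symmetric groups. Take uncountably many infinite sets $A_{\xi}\subset \N$ with pairwise finite intersections, and non-commuting piecewise linear maps $a,b$ with compact support in $(0,1/2)$. Repeating $a$ and $b$ over $A_{\xi}$ gives $a_{\xi},b_{\xi}\in \B$. For $\zeta\neq \xi$, the commutator $[a_{\zeta},b_{\xi}]$ has bounded support, so $\phi(a_{\zeta})$ commutes with $\phi(b_{\xi})$.

Since $\Gamma$ is now second countable, there is an index $\xi$ such that $\phi(a_{\xi})$ lies in the closure of $\{\phi(a_{\zeta})\mid \zeta\neq \xi\}$. Centralizers are closed, so $\pi([a_{\xi},b_{\xi}])\in \ker \psi$. This element belongs to $\QI(\R_{+})$. It acts non-trivially on $\ell_{\omega}$ when $A_{\xi}\in \omega$, and so it is not in $H$.
\end{proof}

\subsection{Elements with small support}

The first half of the following proof is the diagonal argument of \cite{rs,ros,mann2}. Translations then make its conclusion uniform.

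\begin{lemma}\label{small}
For every neighborhood $V$ of $1\in \Gamma$ and every $K\geq 1$ there is $\delta>0$ with the following property: if $L(f)\leq K$ and $f$ is supported in $\Z+J$, where $J$ is an interval of length at most $\delta$, then $\phi(f)\in V$.
\end{lemma}

\begin{proof}
Choose a symmetric neighborhood $V_{1}$ of $1$ with $V_{1}^{6}\subset V$, and put $W=\phi^{-1}(V_{1})$. By (\ref{cover}), $\B=\bigcup X_{i}$ with $X_{i}^{-1}X_{i}\subset W$. Let $K'=\max (K,C_{2})$, with $C_{2}$ as in Lemma \ref{comm}. All intervals below are non-empty and have length less than $1$.

We claim that each open interval $I$ contains an open interval $I'$ with this property: every $a$ supported in $\Z+I'$ with $L(a)\leq K'$ agrees on $\Z+I'$ with an element of $W$ supported in $\Z+I$.

Take pairwise disjoint open intervals $I_{i}\subset I$, $i\in \N$, and let $P$ be the group of elements supported in $\bigcup_{i}(\Z+I_{i})$. Suppose that for every $i$ there is $a_{i}$, supported in $\Z+I_{i}$ and with $L(a_{i})\leq K'$, that agrees on $\Z+I_{i}$ with no element of $X_{i}\cap P$. Gluing the $a_{i}$ would give an element of $P$ lying in no $X_{i}$. So for some $i$ there is no such $a_{i}$, and we put $I'=I_{i}$. Given $a$, choose $u,v\in X_{i}\cap P$ that agree on $\Z+I'$ with $\id$ and $a$, respectively. Then $u^{-1}v$ proves the claim.

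Apply the claim twice, obtaining $I\supset I'\supset I''$. Let $a,b$ be supported in $\Z+I''$, with constants at most $K'$. There is $\tilde{a}\in W$ equal to $a$ on $\Z+I'$. There is also $\tilde{b}\in W$, supported in $\Z+I'$ and equal to $b$ on $\Z+I''$. Comparing supports gives
\[
[a,b]=[a,\tilde{b}]=[\tilde{a},\tilde{b}]\in W^{4}.
\]
Call an open interval $J$ \emph{good} if $W^{4}$ contains every $f$ supported in $\Z+J$ with $L(f)\leq K$. By Lemma \ref{comm}, $J$ is good whenever $2\overline{J}\subset I''$. Hence every open interval contains a good one.

Let $\tau_{t}(x)=x+t$. By Baire's theorem, one of the sets $\{t\mid \tau_{t}\in X_{i}\}$ is dense in some interval. Taking differences, we see that $\{t\mid \tau_{t}\in W\}$ is dense in some $(-\varepsilon,\varepsilon)$. Given $y\in \R$, choose a good $J\subset (y-\varepsilon,y+\varepsilon)$, and then $t\in y-J$ with $\tau_{t}\in W$. The interval $J+t$ contains $y$. Every $f$ supported in $\Z+J+t$ with $L(f)\leq K$ lies in $\tau_{t}W^{4}\tau_{t}^{-1}\subset W^{6}$. These intervals $J+t$ give an open cover of $\R/\Z$, and we take $\delta$ smaller than a Lebesgue number of this cover.
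\end{proof}

\begin{corollary}\label{connected}
For every box $U$, the group $\phi(\B(U))$ is path-connected.
\end{corollary}

\begin{proof}
Let $f\in \B(U)$. The maps $f^{t}$ of Lemma \ref{path} lie in $\B(U)$, and $L((f^{s})^{-1}f^{t})\leq 4L(f)^{2}$. Fix $t$ and a subdivision as in Lemma \ref{path}(2). Every $s$ close enough to $t$ lies together with $t$ in one of its closed intervals. By Lemma \ref{small}, the path $t\mapsto \phi(f^{t})$ is therefore continuous.
\end{proof}

\section{Every action on the line comes from asymptotic cones}

Let $M$ be a locally compact separable metrizable space of covering dimension $m<\infty$. Give $\Homeo(M)$ the topology of uniform convergence on the one-point compactification. It is then a separable metrizable group acting continuously on $M$. Fix a homomorphism $\phi:\B\to \Homeo(M)$ and write $fx=\phi(f)(x)$.

The next two lemmas follow the strategy of Chen and Mann \cite[Section 2]{cm}, who play commuting subgroups against the dimension. We use Lebesgue's covering theorem \cite[Chapter IV]{hw}: if no member of a finite open cover of $[0,1]^{m+1}$ meets two opposite faces, then some point lies in at least $m+2$ members.

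\begin{lemma}\label{dim}
Let $G_{0},\dots,G_{m}$ be pairwise commuting path-connected subgroups of $\Homeo(M)$, and put $G^{i}=\prod_{j\neq i}G_{j}$. For each $x\in M$ there is an $i$ with $G_{i}x\subset G^{i}x$.
\end{lemma}

\begin{proof}
Otherwise choose, for every $i$, a path $\gamma_{i}$ in $G_{i}$ with $\gamma_{i}(0)=\id$ and $\gamma_{i}(1)x\notin G^{i}x$. Define a continuous map $F:[0,1]^{m+1}\to M$ by
\[
F(t_{0},\dots,t_{m})=\gamma_{0}(t_{0})\cdots \gamma_{m}(t_{m})x.
\]
Let $E_{i,e}$ be the image of the face $t_{i}=e$, for $e=0,1$. The compact sets $E_{i,0}$ and $E_{i,1}$ lie in different $G^{i}$-orbits, so they are disjoint. Hence the open sets $M\setminus \bigcup_{i}E_{i,e_{i}}$, for $(e_{i})\in \{0,1\}^{m+1}$, cover $M$. This cover has a finite open refinement in which no point lies in more than $m+1$ members. The preimage of the refinement under $F$ contradicts Lebesgue's theorem.
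\end{proof}

\begin{lemma}\label{fixbox}
If $U_{0},\dots,U_{m}$ are pairwise disjoint boxes and $x\in M$, then some $\B(U_{i})$ fixes $x$.
\end{lemma}

\begin{proof}
By Corollary \ref{connected} and Lemma \ref{dim}, one of these groups, say $G=\B(A+I)$, satisfies $Gx\subset G'x$ for a group $G'$ commuting with $G$. The stabilizer $G_{x}$ of $x$ in $G$ fixes $G'x$ pointwise. So it is the kernel of the action of $G$ on $Gx$, and is normal in $G$.

Choose disjoint open intervals $I_{0},\dots,I_{m}\subset I$ and apply Lemma \ref{dim} to the images of the groups $\B(A+I_{j})$. We obtain an index $j$ such that, for every $a\in \B(A+I_{j})$, some $c\in \prod_{l\neq j}\B(A+I_{l})$ has $c^{-1}a\in G_{x}$. Since $c$ commutes with $\B(A+I_{j})$, the image of $\B(A+I_{j})$ in $G/G_{x}$ is abelian. By Lemma \ref{comm} this image is trivial. Lemma \ref{double}(2) then gives $G_{x}=G$.
\end{proof}

For $x\in M$, define
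\[
S(x)=\{\sigma\in \Sigma\mid \B(U)\text{ does not fix }x\text{, for every box }U\text{ surrounding }\sigma\}.
\]
Lemmas \ref{boxes}(1) and \ref{fixbox} give $|S(x)|\leq m$. Lemma \ref{boxes}(2) gives $fS(x)\subset S(fx)$. Applying this to $f^{-1}$ as well, we get
\begin{equation}\label{equiv}
S(fx)=fS(x).
\end{equation}

\begin{lemma}\label{away}
If each point of $S(x)$ is surrounded by a box on which $f$ is the identity, then $fx=x$.
\end{lemma}

\begin{proof}
For each $(p,y)\in \beta \Z\times [0,1]$ there is a box $U=A+(y-2\varepsilon,y+2\varepsilon)$, with $A\in p$, such that either $\B(U)$ fixes $x$ or $f$ is the identity on $U$. By compactness, finitely many of the open sets $\{q\mid A\in q\}\times (y-\varepsilon,y+\varepsilon)$ cover $\beta \Z\times [0,1]$. Denote their data by $U_{j},A_{j},y_{j},\varepsilon_{j}$ for $1\leq j\leq r$, and let $0<\delta<\min \varepsilon_{j}$.

By Lemma \ref{path}, $f$ is a product of elements $h$, each supported in $(\Z+[y,y+\delta])\cap \supp f$ for some $y\in [0,1]$. Fix such an $h$. For each $n\in \Z$, applying the cover to the principal ultrafilter at $n$ gives an index $j=j(n)$ with
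\[
n\in A_{j},\qquad [y,y+\delta]\subset (y_{j}-2\varepsilon_{j},y_{j}+2\varepsilon_{j}).
\]
Let $h_{j}$ equal $h$ on the intervals $n+[y,y+\delta]$ with $j(n)=j$, and the identity elsewhere. Then $h=h_{1}\cdots h_{r}$, with $h_{j}\in \B(U_{j})$ and $\supp h_{j}\subset \supp f$. For each $j$, either $\B(U_{j})$ fixes $x$ or $h_{j}=\id$. So $hx=x$, and hence $fx=x$.
\end{proof}

\begin{theorem}\label{stab}
The stabilizer of $x$ in $\B$ is the pointwise stabilizer of $S(x)$.
\end{theorem}

\begin{proof}
If $fx=x$, then $f$ preserves the finite set $S(x)$ by (\ref{equiv}). It preserves each leaf and its order, so it fixes $S(x)$ pointwise.

Conversely, let $f$ fix the points $[p_{i},y_{i}]$, $1\leq i\leq k$, of $S(x)$, and put $K=L(f)$. Surround these points by disjoint boxes $A_{i}+I_{i}$. For $r>0$, the set
\[
A_{i,r}=\{n\in A_{i}\mid |f(n+y_{i})-n-y_{i}|<r\}
\]
belongs to $p_{i}$. For small $r$, define $g_{i,r}\in \B(A_{i}+I_{i})$ as follows. Around each $c\in A_{i,r}+y_{i}$, it equals $f$ on $[c-r,c+r]$, fixes $c\pm (K+2)r$, and is affine on the two intervals in between. Elsewhere it is the identity. Since $|f(c\pm r)-c|<(K+1)r$, the affine pieces have slopes in $[1/(K+1),2]$. Thus $L(g_{i,r})\leq K+1$, and Lemma \ref{small} gives $\phi(g_{i,r})\to \id$ as $r\to 0$.

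Put $g_{r}=g_{1,r}\cdots g_{k,r}$. The element $g_{r}^{-1}f$ is the identity on each box $A_{i,r}+(y_{i}-r,y_{i}+r)$. By Lemma \ref{away}, $fx=g_{r}x$. Letting $r\to 0$ gives $fx=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Compose the action with $\pi$. The groups $\B(\{n\}+I)$ lie in $\ker \pi$, so $S(x)$ meets only non-principal leaves. Let $R_{1},\dots,R_{r}$ be the leaves it meets, and put $S_{j}=S(x)\cap R_{j}$. These leaves are cone rays, pairwise non-conjugate by Lemma \ref{boxes}(3). The statement about the stabilizer is Theorem \ref{stab}, together with $|S(x)|\leq m$.

Let $C=\prod_{j}\Conf_{|S_{j}|}(R_{j})$, and let $S=\{[p_{i},y_{i}]\}$ be any point of $C$. Surround its points by disjoint boxes $A_{i}+I_{i}$. Let $S'=\{[p_{i},y_{i}']\}$ be a nearby point, with $d=\max |y_{i}'-y_{i}|>0$. Define $g_{i}$, supported in $A_{i}+[y_{i}-2d,y_{i}+2d]$, by sending $n+y_{i}$ to $n+y_{i}'$ for $n\in A_{i}$ and interpolating affinely on both sides. Then $L(g_{i})\leq 2$, and $g=\prod g_{i}$ sends $S$ to $S'$. By Lemma \ref{small}, $\phi(g)\to \id$ as $S'\to S$.

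This shows that the orbits in $C$ are open. As $C$ is connected, the action on it is transitive. By Theorem \ref{stab}, the rule $fS(x)\mapsto fx$ defines an equivariant bijection from $C$ onto the orbit of $x$. The convergence $\phi(g)\to \id$ shows that it is continuous at every $S$.
\end{proof}

The finiteness of the dimension is needed. The group acts on the compact metrizable space of non-empty closed subsets of $[0,\infty]$ through $\rho_{\omega}$. The stabilizer of $\{0,\infty\}\cup \{e^{k}\mid k\in \Z\}$ is a proper subgroup. It contains the class of $x\mapsto ex$, which fixes no point of any cone ray.

\begin{corollary}
For a subgroup $N$ of $\QI^{+}(\R)$, the following are equivalent:
\begin{enumerate}
\item[(1)] $N$ is the kernel of an action on some space $M$ as in Theorem \ref{thB};
\item[(2)] $N$ is an intersection of at most countably many cone kernels;
\item[(3)] $N$ is the kernel of an action on $\R$.
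\end{enumerate}
Moreover, $\QI^{+}(\R)$ has no proper subgroup of finite or countable index.
\end{corollary}

\begin{proof}
By Theorem \ref{thB}, the kernel of the action on one orbit is a finite intersection of cone kernels. Taking the orbits of a countable dense subset of $M$ shows that (1) implies (2). Placing countably many cone rays on disjoint intervals shows that (2) implies (3), and (3) is a case of (1). For the last assertion, apply Theorem \ref{thB} with $m=0$ to the discrete space of cosets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Apply Theorem \ref{thB} with $m=1$. Every orbit that is not a point is the image of a continuous equivariant injection from a single cone ray. A continuous injection of an open ray into $\R$ or $S^{1}$ is a homeomorphism onto an open interval. These orbits therefore partition the complement of the global fixed set into open intervals, which must be its components.

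Conversely, identify each of a family of disjoint open intervals with a cone ray. Every group element acts on each interval preserving orientation, so it extends by the identity to a homeomorphism of $M$. This proves (1).

Part (2) follows from Lemma \ref{boxes}(3), because $\ell_{p}=\ell_{q}$ exactly when $q\in p+\Z$.

By (1), an action without a global fixed point is conjugate to one cone ray, which is impossible on $S^{1}$. There are $2^{2^{\aleph_{0}}}$ non-principal ultrafilters on $\N$, and each has only countably many shifts. This gives the number of conjugacy classes on $\R$.
\end{proof}

\end{document}
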